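\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{{\rm Tr}_g(\Theta_h)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title[A maximum principle for Bergman spaces]{A maximum principle for $L^p$ Bergman spaces on complex submanifolds in $\C^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a Hermitian line bundle over a closed complex submanifold of dimension $n>1$ in $\C^N$. Chen and Xiong showed that if the trace of the curvature of $L$ is at most $\alpha/|z|^2$ near infinity, then the $L^p$ Bergman space of $L$ has finite dimension for $0<p<2n(n-1)/\alpha$. We give a short proof, based on a maximum principle for $|z|^{2n}|s|^p$, which uses only one integration by parts and Cauchy's estimates. It also covers the endpoint $p=2n(n-1)/\alpha$ and their companion theorem for curves.
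\bigskip

\noindent{{\sc Mathematics Subject Classification} (2010): 32Q15, 32Q28}

\smallskip

\noindent{{\sc Keywords}: $L^p$ Bergman space, curvature, complex submanifold, maximum principle.}
\end{abstract}
\maketitle

\section{Introduction}

A closed complex submanifold in $\C^N$ can be very complicated at infinity. Its volume need not grow polynomially, and its curvature need not be bounded. Yet the Laplacian of $|z|^2$ on it is the same as on a linear subspace, and this fact alone restricts its function theory.

Throughout, $M\subset\C^N$ is a closed complex submanifold of dimension $n$, not necessarily connected, $g$ is the induced metric and $dV$ is its volume element. We are concerned with the following

\begin{problem}
How much positive curvature must a Hermitian line bundle over $M$ have in order to carry many integrable holomorphic sections?
\end{problem}

On a compact K\"ahler manifold, negativity of the trace of the curvature excludes nonzero holomorphic sections (see Kobayashi--Wu \cite{KobayashiWu}). Vanishing theorems of this kind on complete K\"ahler manifolds were studied by Ni \cite{Ni}, among others. For submanifolds in $\C^N$, Chen--Xiong \cite{ChenXiong} found an answer in terms of quadratic decay of the trace. The purpose of this paper is to simplify their proof.

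\begin{definition}
Let $(L,h)$ be a Hermitian holomorphic line bundle over $M$ and $0<p<\infty$. The $L^p$ Bergman space is
$$
H^0_{L^p}(M,L)=\Big\{s\in H^0(M,L):\int_M|s|_h^p\,dV<\infty\Big\}.
$$
\end{definition}

We write $\Tr$ for the trace of the curvature of $h$ (see \S\,2.1) and put $\rho=|z|$ on $M$. As in \cite{ChenXiong}, the origin is assumed to lie outside $M$, so that $\rho>0$. The maximum of a nonnegative function over the empty set is understood to be $0$.

\begin{theorem}\label{th:main}
Let $n>1$ and $\alpha>0$. Assume that
$$
\Tr\le \alpha/\rho^2\quad\text{on } M\setminus K,
$$
where $K\subset M$ is compact. If\/ $0<p\le \frac{2n(n-1)}{\alpha}$, then
$$
\dim_\C H^0_{L^p}(M,L)<\infty,
$$
and each $s\in H^0_{L^p}(M,L)$ satisfies
\begin{equation}\label{eq:decay}
\rho^{2n}|s|_h^p\le \max_K\big(\rho^{2n}|s|_h^p\big)\quad\text{on } M.
\end{equation}
In particular, $H^0_{L^p}(M,L)=\{0\}$ if $K$ is empty.
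\end{theorem}

\begin{remark}
For $p<2n(n-1)/\alpha$, the finiteness and vanishing assertions make up Theorem 1.1 of \cite{ChenXiong}. The endpoint and the estimate \eqref{eq:decay} are not obtained there.
\end{remark}

The following variant of an example in \cite{ChenXiong} tests the range of $p$.

\begin{example}
Let $n>1$ and define $\kappa$ on $[0,\infty)$ by $\kappa(0)=0$ and $\kappa'(t)=\alpha\int_0^1 x^{n-1}(1+tx)^{-1}dx$. Then $n\kappa'+t\kappa''=\alpha/(1+t)$, and $\kappa(t)\sim\frac{\alpha}{n-1}\log t$ as $t\to\infty$. For $j=1,2,\dots$, give the trivial bundle over $M_j=\{(\zeta,j):\zeta\in\C^n\}\subset\C^{n+1}$ the metric $h=e^{-\kappa(|\zeta|^2/j^2)}$. Then $\Tr=\alpha/\rho^2$ everywhere, while the constant section $1$ lies in $L^p$ for all $p>2n(n-1)/\alpha$. For these $p$, vanishing fails on $M_1$, and finiteness fails on the disconnected submanifold $\bigcup_jM_j$.
\end{example}

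The proof in \cite{ChenXiong} combines a Hardy inequality with several Caccioppoli inequalities for a regularization of $\rho|s|_h^{p/2}$, and ends with F.~Riesz's theorem for quasi-normed spaces. None of these is needed below. The point is that the exponent $2n$ in $u=\rho^{2n}|s|_h^p$ does two jobs. The condition $p\alpha\le 2n(n-1)$ makes $\log u$ subharmonic outside $K$. The condition $s\in L^p$ reads $\int_Mu\rho^{-2n}dV<\infty$, and no nonzero nonnegative subharmonic function on $M$ is that small. Truncating $\log u$ at a level above its maximum on $K$ therefore gives \eqref{eq:decay}, and finiteness follows easily.

Each ingredient is classical. The Liouville theorem just mentioned is a form of the mean value inequality on minimal submanifolds (cf. Michael--Simon \cite{MichaelSimon} or \cite{ColdingMinicozzi}, \S\,2); we prove it directly with a radial test function. Absorbing the curvature into a weight is a familiar device (cf. \cite{MokSiuYau}, \cite{Ni}), and the lower bound \eqref{eq:log} for the Laplacian of $\log\rho^2$ is used in \cite{ChenXiong} as well. The passage from a maximum principle to finite dimension follows the method of Siegel \cite{Siegel} and Andreotti \cite{Andreotti}. Our contribution is the choice of the weight $\rho^{2n}$ and the truncation, which together reduce the theorem to these facts.

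A different weight gives the result for curves, which is Theorem 1.2 of \cite{ChenXiong}.

\begin{theorem}\label{th:curve}
Let $n=1$. Assume that $\Tr\le 1/\mu(\rho^2)$ outside a compact set, where $\mu:(0,\infty)\to(0,\infty)$ is continuous and increasing, and $\int_1^\infty dt/\mu(t)<\infty$. Then for all $\alpha<2$ and\/ $0<p<\infty$,
$$
\dim_\C\Big\{s\in H^0(M,L):\int_M|s|_h^p\,\rho^{-\alpha}dV<\infty\Big\}<\infty.
$$
\end{theorem}

\section{Preliminaries}

\subsection{Some formulas for the Laplacian}
Since the functions $z_l$ are holomorphic on $M$, the metric is given in local coordinates $\zeta$ by
$$
g_{j\bar k}=\sum_{l=1}^N\frac{\partial z_l}{\partial\zeta_j}\,\overline{\frac{\partial z_l}{\partial\zeta_k}}=\frac{\partial^2\rho^2}{\partial\zeta_j\partial\bar\zeta_k}.
$$
Thus $g$ is K\"ahler, and the operator $\Box=\sum g^{\bar kj}\partial^2/\partial\zeta_j\partial\bar\zeta_k=\frac14\Delta$ satisfies $\Box\rho^2=n$. For a $C^2$ function $\kappa$ on $(0,\infty)$, the chain rule gives
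\begin{equation}\label{eq:radial}
\Box\,\kappa(\rho^2)=n\kappa'(\rho^2)+\rho^2\kappa''(\rho^2)\,|\nabla\rho|^2.
\end{equation}
Here $|\nabla\rho|\le1$, because $\nabla\rho$ is the tangential part of a unit vector. In particular,
\begin{equation}\label{eq:log}
\Box\log\rho^2\ge (n-1)/\rho^2.
\end{equation}

If $h=e^{-\varphi}$ in a local holomorphic frame, then $\Theta_h=i\partial\bar\partial\varphi$ and $\Tr=\Box\varphi$; this is the normalization of \cite{ChenXiong}. Hence a holomorphic section $s$ satisfies
\begin{equation}\label{eq:section}
\Box\log|s|_h^2=-\Tr\quad\text{on }\{s\ne0\}.
\end{equation}

\subsection{A Liouville theorem}
Note that the sets $\{\rho\le r\}$ are compact, since $M$ is closed.

\begin{lemma}\label{lm:Liouville}
If $w\in C^2(M)$ satisfies $w\ge0$, $\Box w\ge0$ and $\int_Mw\rho^{-2n}dV<\infty$, then $w=0$.
\end{lemma}

\begin{proof}
Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For $R>0$ put
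$$
\kappa(t)=\int_t^\infty\frac{\chi(\tau/R)}{(1+\tau)^n}\,d\tau,\qquad t\ge0.
$$
This function is nonnegative and convex, and it vanishes for $t\ge 2R$. By \eqref{eq:radial}, with $t=\rho^2$,
$$
\Box\,\kappa(\rho^2)\le n\kappa'(t)+t\kappa''(t)=-\frac{n\,\chi(t/R)}{(1+t)^{n+1}}+\frac tR\cdot\frac{|\chi'(t/R)|}{(1+t)^n}.
$$
The last term vanishes unless $R\le t\le2R$, where it is at most $Ct^{-n}$ with $C=2\max|\chi'|$. Green's formula gives $\int_Mw\,\Box\kappa(\rho^2)\,dV=\int_M\kappa(\rho^2)\,\Box w\,dV\ge0$, so that
$$
n\int_{\rho^2\le R}\frac{w}{(1+\rho^2)^{n+1}}\,dV\le C\int_{\rho^2\ge R}\frac{w}{\rho^{2n}}\,dV.
$$
The right side tends to $0$ as $R\to\infty$. Hence $w=0$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We allow a general weight, so that the case of curves requires no new argument.

\begin{proposition}\label{prop:max}
Let $n\ge1$, $0<p<\infty$, and let $K\subset M$ be compact. Suppose that a real function $\psi\in C^2(M)$ satisfies
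\begin{equation}\label{eq:weight}
\Box\psi\ge\frac p2\,\Tr\quad\text{on } M\setminus K.
\end{equation}
Put $u_s=e^\psi|s|_h^p$, and let $E$ be the vector space of all $s\in H^0(M,L)$ with $\int_Mu_s\,\rho^{-2n}dV<\infty$. Then
\begin{enumerate}
\item $u_s\le\max_Ku_s$ on $M$ for every $s\in E$;
\item $\dim_\C E<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take any $c>\max_Ku_s$ and set
$$
w=\big(\log^+(u_s/c)\big)^3.
$$
This function vanishes on the open set $\{u_s<c\}$, which contains $K$ and the zeros of $s$. Away from $K$ and these zeros, $\log(u_s/c)$ is $C^2$ and subharmonic, by \eqref{eq:section} and \eqref{eq:weight}. As $x\mapsto\max\{x,0\}^3$ is $C^2$, convex and nondecreasing, $w$ is $C^2$ and subharmonic on all of $M$. Moreover $0\le w\le 6u_s/c$, since $x^3\le6e^x$. Lemma \ref{lm:Liouville} now gives $w=0$, that is, $u_s\le c$.

(2) Let $\mathcal F=\{s\in E:\max_Ku_s\le1\}$. By (1), $|s|_h\le e^{-\psi/p}$ on $M$ for all $s\in\mathcal F$. By Cauchy's estimates, $\mathcal F$ is therefore equicontinuous in any local holomorphic frame. So each $x\in K$ has a neighborhood $U_x$ such that
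$$
s\in\mathcal F,\ \ s(x)=0\quad\Longrightarrow\quad u_s\le 1/2\ \text{ on } U_x.
$$
Cover $K$ by finitely many of these, say $U_{x_1},\dots,U_{x_k}$. Suppose that a nonzero $s\in E$ vanishes at $x_1,\dots,x_k$. By (1) we may rescale $s$ so that $\max_Ku_s=1$. But then $u_s\le1/2$ on $K$, which is absurd. Thus $s\mapsto(s(x_1),\dots,s(x_k))$ is injective on $E$, and $\dim_\C E\le k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Take $\psi=n\log\rho^2$. By \eqref{eq:log},
$$
\Box\psi\ge\frac{n(n-1)}{\rho^2}\ge\frac{p\alpha}{2\rho^2}\ge\frac p2\,\Tr\quad\text{on } M\setminus K.
$$
So Proposition \ref{prop:max} applies, with $u_s=\rho^{2n}|s|_h^p$ and $E=H^0_{L^p}(M,L)$.
\end{proof}

\section{Proof of Theorem \ref{th:curve}}

The weight is a simplified form of the one in \cite{ChenXiong}, \S\,4, which goes back to Greene--Wu \cite{GreeneWu}. Put $\delta=1-\alpha/2>0$ and define $\kappa\in C^2(0,\infty)$ by
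$$
\kappa(1)=0,\qquad t\kappa'(t)=\delta-\frac p2\int_t^\infty\frac{d\tau}{\mu(\tau)}.
$$
Then $\kappa'+t\kappa''=p/(2\mu)$. Since $\mu$ is increasing, $t/\mu(t)\le2\int_{t/2}^\infty d\tau/\mu(\tau)\to0$ as $t\to\infty$, and hence
$$
t^2\kappa''(t)=\frac{pt}{2\mu(t)}-t\kappa'(t)\longrightarrow-\delta.
$$
Thus $\kappa''(t)<0$ for large $t$. By \eqref{eq:radial}, the function $\psi=\kappa(\rho^2)$ satisfies
$$
\Box\psi\ge\kappa'(\rho^2)+\rho^2\kappa''(\rho^2)=\frac{p}{2\mu(\rho^2)}\ge\frac p2\,\Tr
$$
outside a compact set. Finally, $\kappa(t)\le\delta\log t$ for $t\ge1$, so $e^\psi\rho^{-2}\le\rho^{-\alpha}$ on $\{\rho\ge1\}$. The space in Theorem \ref{th:curve} is therefore contained in the finite-dimensional space $E$ of Proposition \ref{prop:max}. \qed

\end{document}
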